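\documentclass[12pt,a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\EIG}{\mathrm{EIG}}
\newcommand{\SNR}{\mathrm{SNR}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Ssig}{\Sigma_{\mathrm{signal}}}
\newcommand{\Snoi}{\Sigma_{\mathrm{noise}}}
\newcommand{\Scon}{\Sigma_{Y|\theta}}
\newcommand{\Sobs}{\Sigma_{\mathrm{obs}}}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\arsinh}{arsinh}

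\begin{document}

\title{Optimal signal-to-noise certificates for Bayesian experimental design: comparing two arbitrary designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Expected Information Gain (EIG) of a nonlinear or non-Gaussian model is rarely available in closed form. Doumbouya, Vidard and Zahm bounded the increase of the EIG from a design to a larger one by signal-to-noise ratios (SNR) built from two covariance matrices and two Fisher information matrices. We find the best possible bounds given upper bounds on these four matrices, and we do so for two arbitrary designs, nested or not: the difference of the two EIGs has the same range over all models as over the linear-Gaussian ones. For nested designs, this improves the known lower bound and shows that the known upper bound is sharp. For general pairs, it gives the exact worst-case regret of every design. We deduce that the average of the two existing SNR criteria attains the optimal quasi-optimality constant. For unconstrained designs with a spectral gap, we show that the regret of the SNR designs is quadratic in the relative gap between the covariance and inverse Fisher matrices, where the previous guarantee was linear.
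\end{abstract}

\section{Introduction}

In Bayesian optimal experimental design, one chooses which part $W^\top Y$ of an observable vector $Y\in\R^p$ to measure in order to learn a parameter $\theta$. Following Lindley \cite{lindley}, the quality of the design matrix $W\in\R^{p\times m}$ is measured by the Expected Information Gain
\[
 \EIG(W)=\E\big[\mathrm{D_{KL}}(\pi_{\theta|W^\top Y}\|\pi_\theta)\big]=I(\theta;W^\top Y),
\]
see \cite{huan} for a survey. If $(\theta,Y)$ is Gaussian with $\Cov(Y)=S$ and $\Cov(Y|\theta)=N$, this is the signal-to-noise ratio
\begin{equation}\label{eq:SNR}
 \SNR_{S,N}(W)=\frac12\ln\frac{|W^\top SW|}{|W^\top NW|}.
\end{equation}

For other models the EIG is expensive to estimate, which has motivated bounds that depend on a few matrices computed once for all designs. Gradient-based bounds are given in \cite{baptista,chen}, and covariance and Fisher-based upper bounds in \cite{cui}. The work closest to ours is that of Doumbouya, Vidard and Zahm \cite{DVZ}. They use four \emph{diagnostic matrices}: the covariances $\Sigma_Y$ and $\Scon$ of $Y$ and of $Y|\theta$, and lower bounds $\Ssig$ and $\Snoi$ on the corresponding inverse Fisher information matrices. Their main result \cite[Theorem 2.1]{DVZ} reads
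\begin{equation}\label{eq:DVZ}
 \frac12\ln\frac{|\widehat\Sigma_{\mathrm{signal}}|}{|\widehat\Sigma_{Y|\theta}|}
 \;\le\;\EIG([W,W_{\mathrm{new}}])-\EIG(W)\;\le\;
 \frac12\ln\frac{|\widehat\Sigma_Y|}{|\widehat\Sigma_{\mathrm{noise}}|},
\end{equation}
where $\widehat\Sigma=W_{\mathrm{new}}^\top\big(\Sigma-\Sigma W(W^\top\Sigma W)^{-1}W^\top\Sigma\big)W_{\mathrm{new}}$. These bounds are exact for linear-Gaussian models, but they have two limitations. The lower bound can be negative, although the increment never is. Moreover, they apply only when one design contains the other, whereas choosing a design means comparing designs of equal size.

In this work we remove both limitations. We prove that, for \emph{any} two designs $W$ and $W'$, there are matrices $S$ and $N$ such that
\[
 \EIG(W')-\EIG(W)=\SNR_{S,N}(W')-\SNR_{S,N}(W)
\]
and
\begin{equation}\label{eq:G}
 \Ssig\preceq S\preceq\Sigma_Y,\qquad \Snoi\preceq N\preceq\Scon,\qquad N\preceq S .
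\end{equation}
Each pair satisfying \eqref{eq:G} is itself a linear-Gaussian model which obeys the four diagnostic bounds, so optimizing over these pairs gives the best possible certificate. It contains \eqref{eq:DVZ}, and it has a closed form when $\Scon\preceq\Ssig$. We use it to sharpen the quasi-optimality guarantee of \cite{DVZ} in two ways. For general sets of admissible designs we find the optimal constant. For unconstrained designs with a spectral gap we improve its order, from $\mathcal O(\lambda^2)$ to $\mathcal O(\lambda^4)$ for a nonlinearity of size $\lambda$.

Our proof uses tools from network information theory. Liu and Viswanath \cite{LV} proved that a Gaussian $X$ maximizes $h(X+Z_1)-\mu h(X+Z_2)$ under a covariance constraint, where $h$ is the differential entropy, $Z_1,Z_2$ are Gaussian and $\mu\ge1$; see also \cite{GN}. Their case $\mu=1$ essentially corresponds to $\Ssig=\Snoi=\Scon$ here. We borrow the path of noise covariances that appears in the proof of this inequality by Xu and Chen \cite{XC}, and the monotonicity properties of Fisher matrices exploited by Ekrem and Ulukus \cite{EU}. The new step is to handle $Y$ and $Y|\theta$ together, both non-Gaussian and both subject to Fisher constraints. They require two different paths, and we show that the coupling $N\preceq S$ is preserved nonetheless. The closed form rests on a determinant maximization solved by Bustin, Liu, Poor and Shamai \cite{BLPS} for the Gaussian wiretap channel.

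Section \ref{sec:theory} states the optimal bounds (Theorem \ref{th:main}) and their explicit forms. Section \ref{sec:design} derives the guarantees for design selection, and Section \ref{sec:examples} works out three examples. The longer proofs are in the appendices.

\section{Problem statement and main results}\label{sec:theory}

By a \emph{model} we mean a random vector $(\theta,Y)$ in $\R^d\times\R^p$ such that $\E[\|Y\|^2]<\infty$ and $Y|\theta$ has a weakly differentiable density. Neither $d$ nor the prior is restricted. The Fisher information matrices $\mathcal I_Y$ and $\E[\mathcal I_{Y|\theta}]$ are the second moments of $\nabla_Y\ln\pi_Y(Y)$ and $\nabla_Y\ln\pi_{Y|\theta}(Y|\theta)$. Given four positive definite diagnostic matrices, a model is \emph{compatible} if
\begin{equation}\label{eq:compatible}
 \Cov(Y)\preceq\Sigma_Y,\quad \E[\Cov(Y|\theta)]\preceq\Scon,\quad
 \mathcal I_Y\preceq\Ssig^{-1},\quad \E[\mathcal I_{Y|\theta}]\preceq\Snoi^{-1}.
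\end{equation}
We assume throughout that a compatible model exists. In \cite{DVZ} the first two relations are equalities, a case to which we return in Proposition \ref{prop:exact}. As in that paper, the \emph{standard setting} is $Y=G(\theta)+\varepsilon$ with an independent noise $\varepsilon\sim\mathcal N(0,\Sobs)$ and with $\Snoi=\Scon=\Sobs\preceq\Ssig$.

A \emph{design} is a matrix $W\in\R^{p\times m}$ of rank $m$, where $0\le m\le p$ and empty determinants equal $1$. For $X,X'\succ0$ we write $P_W(X)=W(W^\top XW)^{-1}W^\top$, and $\lambda_i(X,X')$ denotes the $i$-th largest solution of $|X-\lambda X'|=0$. Finally, let
\[
 \G=\{(S,N)\text{ symmetric and satisfying \eqref{eq:G}}\},
\]
which is a compact convex set. For $(S,N)\in\G$, the linear-Gaussian model
\begin{equation}\label{eq:gaussmodel}
 Y=(S-N)^{1/2}\theta+\varepsilon,\qquad \theta\sim\mathcal N(0,I_p),\quad\varepsilon\sim\mathcal N(0,N),
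\end{equation}
is compatible, and its EIG is $\SNR_{S,N}$.

\begin{theorem}[Main result]\label{th:main}
Let $W$ and $W'$ be any two designs, and let $F(S,N)=\SNR_{S,N}(W')-\SNR_{S,N}(W)$. Every compatible model satisfies
\begin{equation}\label{eq:main}
 \min_{\G}F\;\le\;\EIG(W')-\EIG(W)\;\le\;\max_{\G}F,
\end{equation}
and every value in this interval is attained by a compatible linear-Gaussian model. Moreover, any $(S_\star,N_\star)\in\G$ such that
\begin{equation}\label{eq:stationary}
 \big\langle\nabla F(S_\star,N_\star),(S-S_\star,N-N_\star)\big\rangle\le0\qquad\text{for all }(S,N)\in\G
\end{equation}
is a global maximizer of $F$ on $\G$.
\end{theorem}

\begin{proof}
See Appendix \ref{proof:main}.
\end{proof}

Here $\langle\cdot,\cdot\rangle$ is the trace inner product on pairs of symmetric matrices, and
\begin{equation}\label{eq:gradF}
 \nabla F(S,N)=\tfrac12\big(P_{W'}(S)-P_W(S),\;P_W(N)-P_{W'}(N)\big).
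\end{equation}
The last assertion is useful because $F$ is not concave in general. It shows that a local maximum already gives a valid certificate. Checking \eqref{eq:stationary} is a semidefinite program. The minimum is handled by exchanging $W$ and $W'$.

We first specialize the theorem to nested designs.

\begin{corollary}[Incremental bounds]\label{cor:nested}
If $W'=[W,W_{\mathrm{new}}]$, then, with the notation of \eqref{eq:DVZ},
\begin{equation}\label{eq:nested}
 \min_\G F\ge\frac12\sum_i\ln\max\big\{1,\lambda_i(\widehat\Sigma_{\mathrm{signal}},\widehat\Sigma_{Y|\theta})\big\},
 \qquad
 \max_\G F=\frac12\ln\frac{|\widehat\Sigma_Y|}{|\widehat\Sigma_{\mathrm{noise}}|}.
\end{equation}
The inequality is an equality if $\Scon\preceq\Ssig$.
\end{corollary}

\begin{proof}
The Schur determinant formula gives $F(S,N)=\frac12\sum_i\ln\lambda_i(\widehat S,\widehat N)$. The map $X\mapsto\widehat X$ is monotone, since $v^\top\widehat Xv=\min_z(W_{\mathrm{new}}v+Wz)^\top X(W_{\mathrm{new}}v+Wz)$. By \eqref{eq:G} and the Courant--Fischer theorem, $\lambda_i(\widehat S,\widehat N)$ is at least $1$ and lies between $\lambda_i(\widehat\Sigma_{\mathrm{signal}},\widehat\Sigma_{Y|\theta})$ and $\lambda_i(\widehat\Sigma_Y,\widehat\Sigma_{\mathrm{noise}})$. Being nonempty, $\G$ contains $(\Sigma_Y,\Snoi)$, and it contains $(\Ssig,\Scon)$ if $\Scon\preceq\Ssig$.
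\end{proof}

The lower bound in \eqref{eq:DVZ} is the sum in \eqref{eq:nested} without the truncation at $1$. It is therefore strictly improved as soon as one of the eigenvalues is below $1$. The optimal bound $\min_\G F$ can be larger still, and then depends on all four matrices, see Section \ref{ex:nested}.

For general pairs there is also an explicit bound. Given $0\prec A\preceq B$, define
\begin{equation}\label{eq:delta}
 \delta_{A,B}(W,W')=\frac14\sum_{i=1}^p\big|\ln\lambda_i(M_{W'},M_W)\big|,
\end{equation}
where $M_W=I_p+(B-A)^{1/2}P_W(A)(B-A)^{1/2}$. The incremental and conservative criteria of \cite{DVZ} are $\SNR_{\Ssig,\Scon}$ and $\SNR_{\Sigma_Y,\Snoi}$. We denote their average by
\[
 \overline{\SNR}(W)=\frac14\ln\frac{|W^\top\Ssig W|\,|W^\top\Sigma_YW|}{|W^\top\Snoi W|\,|W^\top\Scon W|}.
\]

\begin{corollary}[Closed-form comparison bounds]\label{cor:closed}
Let $\delta=\delta_{\Ssig,\Sigma_Y}+\delta_{\Snoi,\Scon}$. For every compatible model and any two designs,
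\begin{equation}\label{eq:closed}
 \Big|\EIG(W')-\EIG(W)-\big(\overline{\SNR}(W')-\overline{\SNR}(W)\big)\Big|\le\delta(W,W').
\end{equation}
If $\Scon\preceq\Ssig$, in particular in the standard setting, then \eqref{eq:closed} coincides with \eqref{eq:main} and is optimal.
\end{corollary}

\begin{proof}
See Appendix \ref{proof:closed}.
\end{proof}

The radius $\delta(W,W')$ tends to $0$ as $W'\to W$. Thus the errors made on two similar designs largely cancel, even if each of them is large. Chaining the nested bounds \eqref{eq:DVZ} does not reveal this, see Section \ref{ex:angle}.

The extremal models \eqref{eq:gaussmodel} need not saturate the covariance constraints. The next result measures how much could be gained by knowing the covariances exactly.

\begin{proposition}[Tightness with exact covariances]\label{prop:exact}
Let $(S,N)\in\G$ with $\Scon\preceq S$, and let $\epsilon>0$. There is a compatible model with a smooth joint density such that $\Cov(Y)=\Sigma_Y$, $\E[\Cov(Y|\theta)]=\Scon$ and
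\[
 -\ln2\le\EIG(W)-\SNR_{S,N}(W)\le\epsilon\qquad\text{for every design }W.
\]
If $N=\Scon$, then $\ln2$ can be replaced by $0$.
\end{proposition}

\begin{proof}
See Appendix \ref{proof:exact}.
\end{proof}

Hence, with exact covariances, \eqref{eq:main} remains optimal in the standard setting. It is optimal to within $\ln2$, in every dimension, whenever $\Scon\preceq\Ssig$.

\begin{remark}[Three designs]
A single pair $(S,N)\in\G$ cannot always reproduce the differences between three designs. Take $Y=(\theta+\varepsilon_1,\varepsilon_2)$ with a random sign $\theta$ and $\varepsilon\sim\mathcal N(0,I_2)$, and with equalities in \eqref{eq:compatible}. Every pair in $\G$ has the form $(\diag(s,1),I_2)$. Matching the designs $\emptyset$, $e_1$ and $e_1+e_2$ would force $e^{2h(Y_1+Y_2)}=e^{2h(Y_1)}+e^{2h(Y_2)}$. But the entropy power inequality is strict here, since $Y_1$ is not Gaussian \cite{DCT}.
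\end{remark}

\section{Selecting a design}\label{sec:design}

Let $\mathcal K_m$ be a set of admissible designs with $m$ columns, $1\le m<p$. The \emph{regret} of $W\in\mathcal K_m$ is $\Reg(W)=\sup_{W'\in\mathcal K_m}\EIG(W')-\EIG(W)$. We set
\[
 k=\min\{m,p-m\},\qquad\alpha_i=\lambda_i(\Sigma_Y,\Ssig)\ge1,\qquad\beta_i=\lambda_i(\Scon,\Snoi)\ge1 .
\]
In this notation, \cite[Proposition 1]{DVZ} bounds the regrets of the incremental and conservative designs by
\begin{equation}\label{eq:oldregret}
 \frac12\sum_{i=1}^m\ln(\alpha_i\beta_i)\qquad\text{and}\qquad\frac12\sum_{i=1}^{p-m}\ln(\alpha_i\beta_i).
\end{equation}

\subsection{Worst-case regret and efficiency}

Exchanging the suprema over models and over $W'$, Theorem \ref{th:main} gives
\begin{equation}\label{eq:worst}
 \sup_{\text{compatible models}}\Reg(W)=\sup_{W'\in\mathcal K_m}\ \max_{(S,N)\in\G}\big(\SNR_{S,N}(W')-\SNR_{S,N}(W)\big).
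\end{equation}
Linear-Gaussian models are thus the least favorable ones, for every design and every admissible set. In the standard setting, the same is true for relative efficiency.

\begin{proposition}[Relative efficiency]\label{prop:efficiency}
In the standard setting, for any two designs and any $\kappa\in[0,1]$, every compatible model satisfies
\[
 \EIG(W)-\kappa\,\EIG(W')\ge\min_{(S,N)\in\G}\big(\SNR_{S,N}(W)-\kappa\,\SNR_{S,N}(W')\big).
\]
\end{proposition}

\begin{proof}
See Appendix \ref{proof:efficiency}.
\end{proof}

\subsection{The optimal quasi-optimality constant}

The interval \eqref{eq:closed} is centered on differences of $\overline{\SNR}$, which suggests using this average as the design criterion.

\begin{proposition}[Minimax quasi-optimality]\label{prop:minimax}
If $W$ maximizes $\overline{\SNR}$ over $\mathcal K_m$, then every compatible model satisfies
\begin{equation}\label{eq:minimax}
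 \Reg(W)\le\frac14\sum_{i=1}^{2k}\ln(\alpha_i\beta_i).
\end{equation}
Conversely, let $\mathcal K_m$ be the set of selections of $m$ coordinates of $Y$. For any nonincreasing sequences $\alpha_i,\beta_i\ge1$, there are diagnostic matrices with these spectra for which every $W\in\mathcal K_m$ has a worst-case regret at least equal to the right-hand side of \eqref{eq:minimax}.
\end{proposition}

\begin{proof}
See Appendix \ref{proof:minimax}.
\end{proof}

The bound \eqref{eq:minimax} never exceeds the smaller of the two bounds \eqref{eq:oldregret}, and it is half of that when $\alpha_i=\beta_i=1$ for $i>k$. So one criterion covers both small and large $m$.

\subsection{Second-order quasi-optimality}

When all designs are admissible, an SNR criterion is maximized by the leading generalized eigenvectors. The following result is an analogue, for the EIG, of the second-order accuracy of Rayleigh quotients.

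\begin{proposition}[Second-order quasi-optimality]\label{prop:second}
Let $\mathcal K_m$ contain all designs with $m$ columns, and let $(S_\circ,N_\circ)$ be either $(\Ssig,\Scon)$ or $(\Sigma_Y,\Snoi)$. Let $W_\circ$ maximize $\SNR_{S_\circ,N_\circ}$, and assume that $g=1-\lambda_{m+1}(S_\circ,N_\circ)/\lambda_m(S_\circ,N_\circ)$ is positive. Then every compatible model satisfies
\begin{equation}\label{eq:second}
 \Reg(W_\circ)\le\frac1{8g}\sum_{i=1}^k(\alpha_i+\beta_i-2)^2 .
\end{equation}
The constant $1/8$ cannot be decreased.
\end{proposition}

\begin{proof}
See Appendix \ref{proof:second}.
\end{proof}

\section{Analytical illustration}\label{sec:examples}

\subsection{A lower bound that uses all four matrices}\label{ex:nested}

Let $W=\emptyset$, $W'=I_2$, $u=(1,2)^\top$ and
\[
 \Ssig=\diag(7,4),\quad\Scon=\diag(4,7),\quad\Sigma_Y=\Ssig+uu^\top,\quad\Snoi=\Scon-uu^\top.
\]
The lower bound \eqref{eq:DVZ} on $\EIG(I_2)$ is $0$, and the explicit bound \eqref{eq:nested} is $\frac12\ln\frac74$. The first two constraints in \eqref{eq:G} give $S=\Ssig+suu^\top$ and $N=\Scon-tuu^\top$ with $s,t\in[0,1]$. Since $|S-N|=9(s+t-1)$, the third one reads $s+t\ge1$. The ratio $|S|/|N|=(28+32s)/(28-23t)$ is then smallest at $(s,t)=(1,0)$. The optimal bound is therefore
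\[
 \EIG(I_2)\ge\tfrac12\ln\tfrac{15}7,
\]
and the extremal model has exactly the covariances $\Sigma_Y$ and $\Scon$.

\subsection{Two nearby measurements}\label{ex:angle}

Let $\Snoi=\Scon=I_p$, $\Ssig=cI_p$ and $\Sigma_Y=\alpha cI_p$ with $c\ge1$, and let $w,w'$ be unit vectors at an angle $\vartheta\in(0,\pi/2]$. A chain of nested designs from $w$ to $w'$ must add and remove at least one column, so \eqref{eq:DVZ} gives at best $|\EIG(w')-\EIG(w)|\le\frac12\ln\alpha$.

In \eqref{eq:delta} we have $M_w=I_p+(\alpha-1)ww^\top$. On the plane spanned by $w$ and $w'$, the matrix $M_w^{-1}M_{w'}$ has determinant $1$ and trace $2+\alpha^{-1}(\alpha-1)^2\sin^2\vartheta$. Corollary \ref{cor:closed} gives the sharp bound
\[
 |\EIG(w')-\EIG(w)|\le\arsinh\Big(\frac{\alpha-1}{2\sqrt\alpha}\,\sin\vartheta\Big).
\]

\subsection{Weakly nonlinear forward model}

Consider the standard setting with $\theta\sim\mathcal N(0,I_d)$ and $G(\theta)=A\theta+\lambda G_1(\theta)$, where $G_1$ has a bounded continuous Jacobian. Let $L=\E[\Jac G]$ and $\mathcal H=\E[(\Jac G-L)^\top\Sobs^{-1}(\Jac G-L)]=\mathcal O(\lambda^2)$. By \cite[Proposition 4]{DVZ}, one may take $\Ssig=\Sobs+L(I_d+\mathcal H)^{-1}L^\top$.

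The residual $G(\theta)-L\theta$ is of order $\lambda$ and uncorrelated with $\theta$, so $\Sigma_Y=\Cov(Y)=\Sobs+LL^\top+\mathcal O(\lambda^2)$. Hence $\alpha_i=1+\mathcal O(\lambda^2)$ and $\beta_i=1$. If the linear problem has a spectral gap at $m$, then \eqref{eq:second} certifies a regret $\mathcal O(\lambda^4)$ for the unconstrained SNR designs, while \eqref{eq:oldregret} gives $\mathcal O(\lambda^2)$.

\section{Conclusion}

Under the bounds \eqref{eq:compatible}, a bound on the difference of the EIGs of two designs holds for all models if and only if it holds for the linear-Gaussian ones. Certifying a design is thereby reduced, without loss, to an optimization over two matrices.

One question is left open. If the covariances are known exactly, our bounds remain valid, but we have shown them to be optimal only when $\Snoi=\Scon$, and optimal to within $\ln2$ when $\Scon\preceq\Ssig$. We do not know the optimal bounds for general exact covariances.

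\appendix

\section{Fisher information under Gaussian noise}\label{sec:fisher}

Let $X$ be a square integrable random vector in $\R^p$ and let $T$ be a conditioning variable, possibly constant. Let $\rho=\nabla_X\ln\pi_{X|T}(X|T)$ and $J(X|T)=\E[\rho\rho^\top]$, assumed finite. We denote by $Z_Q\sim\mathcal N(0,Q)$ a noise independent of all other variables. We recall four standard facts, see \cite{DCT,EU,PV}.

The Cram\'er--Rao inequality states that $J(X|T)$ is invertible and
\begin{equation}\label{eq:CR}
 J(X|T)^{-1}\preceq\E[\Cov(X|T)].
\end{equation}
The score of the marginal law of $X$ is $\E[\rho|X]$, hence
\begin{equation}\label{eq:cond}
 J(X)\preceq J(X|T).
\end{equation}
Stam's inequality states that, for $R\succeq0$,
\begin{equation}\label{eq:stam}
 J(X+Z_R|T)^{-1}\succeq J(X|T)^{-1}+R .
\end{equation}
Indeed, the conditional score $\rho_+$ of $X+Z_R$ satisfies $\rho_+=\E[\rho|X+Z_R,T]$ and $R\rho_+=-\E[Z_R|X+Z_R,T]$. With $J=J(X|T)$, the vector $(J^{-1}+R)\rho_+$ is thus a conditional expectation of $J^{-1}\rho-Z_R$, whose second moment is $J^{-1}+R$. This gives \eqref{eq:stam}.

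Finally, by the matrix de Bruijn identity \cite{PV}, the map $Q\mapsto h(X+Z_Q)$ has gradient $\frac12J(X+Z_Q)$ on $Q\succ0$. For a smooth path $Q_t\succ0$, it follows that
\begin{equation}\label{eq:debruijn}
 h(X+Z_{Q_1}|T)-h(X+Z_{Q_0}|T)=\frac12\int_0^1\trace\big(J(X+Z_{Q_t}|T)\,\dot Q_t\big)\,\mathrm dt .
\end{equation}
Here the identity is applied for each value of $T$ and then averaged. Fubini's theorem applies because the Fisher matrices are bounded by $Q_t^{-1}$.

\begin{lemma}\label{lem:effective}
For a compatible model and $Q\succ0$, let
\[
 S(Q)=J(Y+Z_Q)^{-1}-Q,\qquad N(Q)=J(Y+Z_Q|\theta)^{-1}-Q .
\]
If $0\prec Q'\preceq Q$, then $(S(Q),N(Q'))\in\G$. In particular, $\G$ is nonempty.
\end{lemma}

\begin{proof}
The first two constraints in \eqref{eq:G} follow from \eqref{eq:compatible}, \eqref{eq:CR} and \eqref{eq:stam}. Applying \eqref{eq:stam} to $X=Y+Z_{Q'}$ and $R=Q-Q'$ gives $N(Q')\preceq N(Q)$. By \eqref{eq:cond}, $N(Q)\preceq S(Q)$.
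\end{proof}

\section{Two ordered paths of noise covariances}\label{sec:path}

For $X_0,X_1\succ0$, $R\succeq0$ and $t\in[0,1]$, define
\[
 H_t(X_0,X_1;R)=\big((1-t)(X_0+R)^{-1}+t(X_1+R)^{-1}\big)^{-1}-R .
\]
This matrix equals $X_0$ at $t=0$ and $X_1$ at $t=1$, and $H_t(X,X;R)=X$. When $R$ is a multiple of the identity, it is the resolvent average of \cite{BMW}.

\begin{lemma}\label{lem:mean}
$H_t(X_0,X_1;R)$ is positive definite and is nondecreasing in each of $X_0$, $X_1$ and $R$ for the order $\preceq$.
\end{lemma}

\begin{proof}
Fix $v\in\R^p$, and take all minima over the pairs $v_0,v_1$ with $(1-t)v_0+tv_1=v$. A Lagrange multiplier computation gives
\[
 v^\top(H_t+R)v=\min\ (1-t)\,v_0^\top(X_0+R)v_0+t\,v_1^\top(X_1+R)v_1 .
\]
Subtracting $v^\top Rv$, we get
\[
 v^\top H_tv=\min\ (1-t)\,v_0^\top X_0v_0+t\,v_1^\top X_1v_1+t(1-t)\,(v_0-v_1)^\top R(v_0-v_1),
\]
from which both claims follow.
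\end{proof}

The next proposition compares two noisy observations of the whole vector $Y$. It shows that the discrepancy between the true model and any pair in $\G$ is an average of derivatives of the Gaussian objective along feasible directions. Lemma \ref{lem:mean} is used twice, first to order the two paths and then to construct these directions.

\begin{proposition}\label{prop:key}
Consider a compatible model, a pair $(S_\star,N_\star)\in\G$ and matrices $Q_0,Q_1\succ0$. Let
\[
 \Phi(S,N)=\frac12\ln\frac{|S+Q_1|}{|N+Q_1|}-\frac12\ln\frac{|S+Q_0|}{|N+Q_0|}.
\]
Then
\begin{equation}\label{eq:key}
 I(\theta;Y+Z_{Q_1})-I(\theta;Y+Z_{Q_0})=\Phi(S_\star,N_\star)+\int_0^1\langle\nabla\Phi(S_\star,N_\star),E_t\rangle\,\mathrm dt,
\end{equation}
where each $E_t$ is the initial velocity of a smooth curve in $\G$ starting at $(S_\star,N_\star)$. Moreover, $\|E_t\|\le c$ for a constant $c$ which depends only on the diagnostic matrices.
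\end{proposition}

\begin{proof}
Define
\[
 Q_t=H_t(Q_0,Q_1;S_\star),\quad Q_t'=H_t(Q_0,Q_1;N_\star),\quad S_t=S(Q_t),\quad N_t=N(Q_t').
\]
Both paths join $Q_0$ to $Q_1$. Since $N_\star\preceq S_\star$, Lemma \ref{lem:mean} gives $0\prec Q_t'\preceq Q_t$. Lemma \ref{lem:effective} then gives $(S_t,N_t)\in\G$.

For fixed $t$, consider the curve
\[
 [0,1]\ni s\mapsto\big(H_s(S_\star,S_t;Q_t),\;H_s(N_\star,N_t;Q_t')\big),
\]
which starts at $(S_\star,N_\star)$. By Lemma \ref{lem:mean} and $H_s(X,X;R)=X$, it satisfies the first two constraints in \eqref{eq:G}. It satisfies the third one because $N_\star\preceq S_\star$, $N_t\preceq S_t$ and $Q_t'\preceq Q_t$. So it stays in $\G$.

With $R_t=S_\star+Q_t$ and $R_t'=N_\star+Q_t'$, the initial velocity $E_t=(D_t,D_t')$ of this curve is
\[
 D_t=R_t-R_t(S_t+Q_t)^{-1}R_t,\qquad D_t'=R_t'-R_t'(N_t+Q_t')^{-1}R_t' .
\]
Writing $\Delta=S_t-S_\star$, we have $D_t=\Delta-\Delta(S_t+Q_t)^{-1}\Delta$. This is bounded in terms of the diagnostic matrices, since $S_t+Q_t\succeq\Ssig$. The same argument bounds $D_t'$.

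It remains to prove \eqref{eq:key}. Write $\nabla\Phi(S_\star,N_\star)=(\Gamma,\Gamma')$, so that
\[
 2\Gamma=(S_\star+Q_1)^{-1}-(S_\star+Q_0)^{-1},\qquad-2\Gamma'=(N_\star+Q_1)^{-1}-(N_\star+Q_0)^{-1}.
\]
The matrices $R_t^{-1}$ and $(R_t')^{-1}$ are affine in $t$, with slopes $2\Gamma$ and $-2\Gamma'$. Hence $\dot Q_t=-2R_t\Gamma R_t$ and $\dot Q_t'=2R_t'\Gamma'R_t'$. Since $J(Y+Z_{Q_t})=(S_t+Q_t)^{-1}$, identity \eqref{eq:debruijn} along the first path gives
\begin{align*}
 &h(Y+Z_{Q_1})-h(Y+Z_{Q_0})-\frac12\ln\frac{|S_\star+Q_1|}{|S_\star+Q_0|}\\
 &\qquad=\frac12\int_0^1\trace\Big(\big((S_t+Q_t)^{-1}-R_t^{-1}\big)\dot Q_t\Big)\,\mathrm dt
 =\int_0^1\trace(\Gamma D_t)\,\mathrm dt .
\end{align*}
Since $J(Y+Z_{Q_t'}|\theta)=(N_t+Q_t')^{-1}$, the second path gives in the same way
\[
 h(Y+Z_{Q_1}|\theta)-h(Y+Z_{Q_0}|\theta)-\frac12\ln\frac{|N_\star+Q_1|}{|N_\star+Q_0|}=-\int_0^1\trace(\Gamma'D_t')\,\mathrm dt .
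\]
The difference of these two identities is \eqref{eq:key}.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{proof:main}

\paragraph{Designs as limits of noisy observations.}
For a design $W$ with $m$ columns, let $\Pi$ be the orthogonal projector onto its range, and let $Q_W^\epsilon=\epsilon\Pi+\epsilon^{-1}(I_p-\Pi)$. In an orthonormal basis adapted to $\Pi$, the block formulas for the inverse and the determinant show that, for $X\succ0$ and as $\epsilon\to0$, we have $(X+Q_W^\epsilon)^{-1}\to\diag(X_{11}^{-1},0)$ and $\epsilon^{p-m}|X+Q_W^\epsilon|\to|X_{11}|$. Therefore
\begin{equation}\label{eq:limmat}
 (X+Q_W^\epsilon)^{-1}\to P_W(X),\qquad\frac12\ln\frac{|S+Q_W^\epsilon|}{|N+Q_W^\epsilon|}\to\SNR_{S,N}(W).
\end{equation}
We also claim that, in $[0,\infty]$,
\begin{equation}\label{eq:limMI}
 I(\theta;Y+Z_{Q_W^\epsilon})\to\EIG(W).
\end{equation}
Write $Y=(Y_1,Y_2)$ in the same basis, so that $\EIG(W)=I(\theta;Y_1)$. The noisy observation is equivalent to $(O_1,O_2)=(Y_1+\sqrt\epsilon\,\xi_1,\sqrt\epsilon\,Y_2+\xi_2)$, with $\xi$ standard Gaussian. Data processing and the chain rule give
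\[
 I(\theta;O_1)\le I(\theta;O_1,O_2)\le I(\theta;Y_1,O_2)\le I(\theta;Y_1)+I(Y_2;O_2).
\]
On the right, $I(Y_2;O_2)\le\frac12\ln|I_{p-m}+\epsilon\Cov(Y_2)|\to0$. On the left, $\liminf I(\theta;O_1)\ge I(\theta;Y_1)$, because mutual information is lower semicontinuous under weak convergence. This proves \eqref{eq:limMI}.

\paragraph{Proof of the bounds.}
Let $(S_\star,N_\star)\in\G$ satisfy \eqref{eq:stationary}. Apply Proposition \ref{prop:key} with $Q_0=Q_W^\epsilon$ and $Q_1=Q_{W'}^\epsilon$, and write $\Phi_\epsilon$ for the corresponding function. Each $E_t$ is the initial velocity of a curve in $\G$, so \eqref{eq:stationary} implies $\langle\nabla F(S_\star,N_\star),E_t\rangle\le0$. Hence
\[
 I(\theta;Y+Z_{Q_{W'}^\epsilon})-I(\theta;Y+Z_{Q_W^\epsilon})\le\Phi_\epsilon(S_\star,N_\star)+c\,\big\|(\nabla\Phi_\epsilon-\nabla F)(S_\star,N_\star)\big\| .
\]
By \eqref{eq:gradF} and \eqref{eq:limmat}, the right-hand side tends to $F(S_\star,N_\star)$.

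Since $\G$ is compact and convex, $F$ has a maximizer, and every maximizer satisfies \eqref{eq:stationary}. The case $W=\emptyset$ together with \eqref{eq:limMI} thus shows that all EIGs are finite. For general $W$, we can now pass to the limit and obtain
\begin{equation}\label{eq:final}
 \EIG(W')-\EIG(W)\le F(S_\star,N_\star).
\end{equation}
This proves the upper bound in \eqref{eq:main}, and exchanging $W$ and $W'$ proves the lower bound.

The set $\G$ is connected, so $F(\G)$ is the whole interval in \eqref{eq:main}, and the models \eqref{eq:gaussmodel} attain all its values. Finally, \eqref{eq:final} applied to these models gives $F\le F(S_\star,N_\star)$ on $\G$ whenever \eqref{eq:stationary} holds. \qed

\section{Proof of Corollary \ref{cor:closed}}\label{proof:closed}

By Cauchy's interlacing theorem, for $X,X'\succ0$ and any $V$ with $r$ independent columns,
\begin{equation}\label{eq:rayleigh}
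 \frac{|V^\top XV|}{|V^\top X'V|}\le\prod_{i=1}^r\lambda_i(X,X'),
\end{equation}
with equality when the range of $V$ is spanned by $r$ leading generalized eigenvectors.

Let $f(X)=\frac12\ln(|W'^\top XW'|/|W^\top XW|)$, so that $F(S,N)=f(S)-f(N)$. The following lemma is a reformulation of the formula of \cite{BLPS}.

\begin{lemma}\label{lem:box}
For $0\prec A\preceq B$, the range of $f$ on $\{A\preceq X\preceq B\}$ is the closed interval with center $\frac12(f(A)+f(B))$ and radius $\delta_{A,B}(W,W')$.
\end{lemma}

\begin{proof}
These matrices are $X=A+(B-A)^{1/2}K(B-A)^{1/2}$ with $0\preceq K\preceq I_p$. By Sylvester's determinant identity,
\[
 \frac{|W^\top XW|}{|W^\top AW|}=\big|K^{1/2}M_WK^{1/2}+I_p-K\big|=\big|V^\top\diag(M_W,I_p)V\big|,\quad
 V=\begin{pmatrix}K^{1/2}\\(I_p-K)^{1/2}\end{pmatrix},
\]
and likewise for $W'$. Let $\ell_i=\ln\lambda_i(M_{W'},M_W)$. Then \eqref{eq:rayleigh} gives $2(f(X)-f(A))\le\sum_i\max\{\ell_i,0\}$.

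If $K=UU^\top$ with $U^\top U=I$, the determinant above equals $|U^\top M_WU|$. So equality holds when $K$ is the orthogonal projector onto the span of the generalized eigenvectors with $\ell_i>0$. By symmetry, the minimum of $2(f(X)-f(A))$ is $\sum_i\min\{\ell_i,0\}$. Taking $K=I_p$ gives $\sum_i\ell_i=2(f(B)-f(A))$, which identifies the center.
\end{proof}

Dropping the constraint $N\preceq S$ enlarges $\G$ to a product of two matrix intervals. By Lemma \ref{lem:box}, the range of $F$ on this product has center $\overline{\SNR}(W')-\overline{\SNR}(W)$ and radius $\delta(W,W')$. With Theorem \ref{th:main}, this gives \eqref{eq:closed}. If $\Scon\preceq\Ssig$, the dropped constraint is redundant. \qed

\section{Proof of Proposition \ref{prop:exact}}\label{proof:exact}

Let $\theta=(\theta_0,\theta_1,\theta_2,\theta_3)$ be standard Gaussian in $\R\times(\R^p)^3$, let $\zeta$ be a uniform random sign and let $\varepsilon\sim\mathcal N(0,N)$, all independent. Choose a smooth compactly supported function $\chi$ such that $\E[\chi(\theta_0)^2]=1$ and $\tau=\mathbb P(\chi(\theta_0)\ne0)$ is small. Set $X=\chi(\theta_0)(\Sigma_Y-S)^{1/2}\theta_1$ and
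\[
 Y=X+(S-\Scon)^{1/2}\theta_2+\zeta\,(\Scon-N)^{1/2}\theta_3+\varepsilon .
\]
The joint density is smooth, $\Cov(Y)=\Sigma_Y$ and $\E[\Cov(Y|\theta)]=\Scon$. The vector $Y-X\sim\mathcal N(0,S)$ is independent of $X$, so \eqref{eq:cond} gives $\mathcal I_Y\preceq J(Y|X)=S^{-1}$. Similarly, $\E[\mathcal I_{Y|\theta}]\preceq J(Y|\theta,\zeta)=N^{-1}$. The model is thus compatible.

Since $\SNR_{S,N}(W)=h(W^\top Y|X)-h(W^\top Y|\theta,\zeta)$, we have
\[
 \EIG(W)-\SNR_{S,N}(W)=I(X;W^\top Y)-I(\zeta;W^\top Y|\theta).
\]
The last term lies in $[0,\ln2]$, and it vanishes if $N=\Scon$. For the first term, we condition on whether $\chi(\theta_0)=0$ and use the Gaussian maximum entropy bound. This gives
\[
 0\le I(X;W^\top Y)\le I(X;Y)\le-\tau\ln\tau-(1-\tau)\ln(1-\tau)+\frac\tau2\ln\frac{|S+\tau^{-1}(\Sigma_Y-S)|}{|S|},
\]
and the right-hand side tends to $0$ with $\tau$. \qed

\section{Proof of Proposition \ref{prop:efficiency}}\label{proof:efficiency}

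Here $N=\Sobs$ on $\G$. Let $S_\star$ maximize $\kappa\,\SNR_{S,N}(W')-\SNR_{S,N}(W)$ over $\G$, and let $X\sim\mathcal N(0,S_\star)$ be independent of $(\theta,Y)$. The model $(\theta,(Y,X))$ is compatible with the diagnostic matrices extended by the diagonal block $S_\star$. The corresponding set \eqref{eq:G} consists of the pairs $(\diag(S,S_\star),\diag(N,S_\star))$ with $(S,N)\in\G$.

In this model, compare the designs which observe $W^\top Y$ and $W'^\top(\sqrt\kappa\,Y+\sqrt{1-\kappa}\,X)$. Up to a constant, the function $F$ is
\[
 \tfrac12\ln\big|W'^\top(\kappa S+(1-\kappa)S_\star)W'\big|-\tfrac12\ln|W^\top SW| .
\]
At $S_\star$, it has the same gradient in $S$ as the function that $S_\star$ maximizes, so \eqref{eq:stationary} holds. The conditional entropies given $\theta$ are Gaussian and cancel in \eqref{eq:final}, which becomes
\[
 h\big(W'^\top(\sqrt\kappa\,Y+\sqrt{1-\kappa}\,X)\big)-h(W^\top Y)\le h(W'^\top X)-h(W^\top X).
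\]
By the entropy power inequality \cite{DCT}, the first term is at least $\kappa h(W'^\top Y)+(1-\kappa)h(W'^\top X)$. Hence $\kappa h(W'^\top Y)-h(W^\top Y)\le\kappa h(W'^\top X)-h(W^\top X)$. Subtracting $\kappa h(W'^\top\varepsilon)-h(W^\top\varepsilon)$ from both sides gives the claim. \qed

\section{Proof of Proposition \ref{prop:minimax}}\label{proof:minimax}

\paragraph{Upper bound.}
By \eqref{eq:closed}, it suffices to show that
\begin{equation}\label{eq:diam}
 4\,\delta_{A,B}(W,W')\le\sum_{i=1}^{2k}\ln\lambda_i(B,A)
\end{equation}
when $W$ and $W'$ both have $m$ columns. The matrices $A^{1/2}P_W(A)A^{1/2}$ and $A^{1/2}P_{W'}(A)A^{1/2}$ are orthogonal projectors of rank $m$. Their difference has rank at most $2m$, and at most $2(p-m)$ by passing to the complementary projectors. So at most $2k$ of the eigenvalues $\lambda_i(M_{W'},M_W)$ differ from $1$.

Let the columns of $V\in\R^{p\times2k}$ be generalized eigenvectors which cover all these eigenvalues, with $V^\top M_WV=I_{2k}$ and $V^\top M_{W'}V=\diag(\nu_i)$. Both $M_W$ and $M_{W'}$ lie between $I_p$ and $M_{I_p}$. By monotonicity of the ordered eigenvalues,
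\[
 |V^\top M_{I_p}V|\ge\prod_i\max\{1,\nu_i\},\qquad|V^\top V|\le\prod_i\min\{1,\nu_i\}.
\]
Hence $\sum_i|\ln\nu_i|\le\ln(|V^\top M_{I_p}V|/|V^\top V|)$. The eigenvalues of $M_{I_p}$ are the $\lambda_i(B,A)$, so \eqref{eq:rayleigh} gives \eqref{eq:diam}.

\paragraph{Lower bound.}
Let $r$ be the right-hand side of \eqref{eq:minimax}, and choose $c>\max\{\sqrt{\alpha_1\beta_1},e^{2r}\}$. Set $c_i=c^2$ for $i\le2k$, $c_i=c^3$ for $2k<i\le m+k$, and $c_i=c$ otherwise. Take
\begin{align*}
 \Ssig&=\diag(c_i\alpha_i^{-1/2}),&\Sigma_Y&=\diag(c_i\alpha_i^{1/2}),\\
 \Snoi&=\diag(\beta_i^{-1/2}),&\Scon&=\diag(\beta_i^{1/2}).
\end{align*}
Then $\Scon\preceq\Ssig$, so both ends of \eqref{eq:closed} are attained. Identifying designs with index sets, we have
\[
 \overline{\SNR}(\tau)=\frac12\sum_{i\in\tau}\ln c_i,\qquad\delta(\tau,\tau')=\frac14\sum_{i\in\tau\triangle\tau'}\ln(\alpha_i\beta_i).
\]
If $\tau$ does not maximize $\overline{\SNR}$, comparison with a maximizer gives a worst-case regret of at least $\frac12\ln c\ge r$. If it does, then it contains exactly $k$ of the indices $1,\dots,2k$. Replacing them by the other $k$ gives a maximizer $\tau'$ with $\delta(\tau,\tau')=r$. \qed

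\section{Proof of Proposition \ref{prop:second}}\label{proof:second}

By \eqref{eq:worst}, it suffices to bound $\SNR_{S,N}(W)-\SNR_{S,N}(W_\circ)$ for $(S,N)\in\G$ and $W\in\mathcal K_m$. After a linear change of coordinates, $N_\circ=I_p$, the matrix $S_\circ=\diag(\Lambda_1,\Lambda_2)$ is diagonal with nonincreasing entries, and $W_\circ=\binom{I_m}{0}$. The SNR is continuous and depends only on the range of the design, so we may assume that $W=\binom{I_m}{X}$.

Let $x_i$ and $y_i$, for $i\le k$, be the singular values of $X$ and of $\Lambda_2^{1/2}X\Lambda_1^{-1/2}$ in nonincreasing order. They satisfy $y_i^2\le(1-g)x_i^2$. The $x_i$ are the tangents of the principal angles between the ranges of $W$ and $W_\circ$, and the $y_i$ are those for $S_\circ^{1/2}W$ and $S_\circ^{1/2}W_\circ$. In both cases, the $i$-th sine is at most $\sigma_i=x_i/(1+x_i^2)^{1/2}$.

\paragraph{Loss for the nominal pair.} We have
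\begin{equation}\label{eq:nominal}
 \SNR_{S_\circ,N_\circ}(W)-\SNR_{S_\circ,N_\circ}(W_\circ)=\frac12\sum_{i=1}^k\ln\frac{1+y_i^2}{1+x_i^2}\le\frac12\sum_{i=1}^k\ln(1-g\sigma_i^2)\le-\frac g2\sum_{i=1}^k\sigma_i^2 .
\end{equation}

\paragraph{Effect of replacing $S_\circ$ by $S$.}
Write $S_\circ^{-1/2}SS_\circ^{-1/2}=I_p\pm K$ with $K\succeq0$, the sign being $+$ if $S_\circ=\Ssig$ and $-$ if $S_\circ=\Sigma_Y$. Let $\Pi$ and $\Pi_\circ$ be the orthogonal projectors onto the ranges of $S_\circ^{1/2}W$ and $S_\circ^{1/2}W_\circ$. Then
\[
 \ln\frac{|W^\top SW|}{|W^\top S_\circ W|}=\psi(\Pi),\qquad\text{where}\quad\psi(P)=\ln|I_p\pm K^{1/2}PK^{1/2}|,
\]
and likewise for $W_\circ$. On $0\preceq P\preceq I_p$, the gradient of $\psi$ is $\pm L$, where $L=K^{1/2}(I_p\pm K^{1/2}PK^{1/2})^{-1}K^{1/2}\succeq0$.

For the sign $+$ we have $L\preceq K$, a matrix with eigenvalues $\lambda_i(S,\Ssig)-1$. For the sign $-$ we have $L\preceq(I_p-K)^{-1}-I_p$, a matrix with eigenvalues $\lambda_i(\Sigma_Y,S)-1$. In both cases, the $i$-th largest eigenvalue of $L$ is at most $\alpha_i-1$.

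The nonzero eigenvalues of $\Pi-\Pi_\circ$ are plus and minus the sines of the nonzero principal angles. We apply the mean value theorem, and then von Neumann's trace inequality to the positive and negative parts of $\Pi-\Pi_\circ$. This gives
\[
 |\psi(\Pi)-\psi(\Pi_\circ)|\le\sum_{i=1}^k(\alpha_i-1)\sigma_i .
\]

\paragraph{Conclusion.}
The same estimate holds for $N$ and $N_\circ$, with $\beta_i$ in place of $\alpha_i$. Together with \eqref{eq:nominal}, we obtain
\[
 \SNR_{S,N}(W)-\SNR_{S,N}(W_\circ)\le\frac12\sum_{i=1}^k\big((\alpha_i+\beta_i-2)\sigma_i-g\sigma_i^2\big)\le\frac1{8g}\sum_{i=1}^k(\alpha_i+\beta_i-2)^2 .
\]

\paragraph{Optimality of the constant.}
Take $p=2$, $m=1$, $\Snoi=\Scon=(1-g)I_2$, $\Ssig=\diag(1,1-g)$ and $\Sigma_Y=\alpha\Ssig$. Both criteria select $W_\circ=e_1$. Let $z=(1,\sqrt{1-g})^\top$ and $S=\Ssig+\frac{\alpha-1}2zz^\top$, so that $(S,\Snoi)\in\G$. In the model \eqref{eq:gaussmodel}, as $\alpha\to1$,
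\[
 \Reg(e_1)=\frac12\ln\frac{\lambda_1(S,I_2)}{S_{11}}\sim\frac{S_{12}^2}{2g}=(1-g)\,\frac{(\alpha-1)^2}{8g}.
\]
Since $g>0$ can be arbitrarily small, $1/8$ cannot be decreased. \qed

\begin{thebibliography}{99}

\bibitem{baptista}
R.~Baptista, Y.~Marzouk and O.~Zahm, \emph{Gradient-based data and parameter dimension reduction for Bayesian models: an information theoretic perspective}, arXiv:2207.08670 (2022).

\bibitem{BMW}
H.~H. Bauschke, S.~M. Moffat and X.~Wang, \emph{The resolvent average for positive semidefinite matrices}, Linear Algebra Appl., 432 (2010), pp.~1757--1771.

\bibitem{BLPS}
R.~Bustin, R.~Liu, H.~V. Poor and S.~Shamai, \emph{An MMSE approach to the secrecy capacity of the MIMO Gaussian wiretap channel}, EURASIP J. Wirel. Commun. Netw. (2009), article 370970.

\bibitem{chen}
Q.~Chen, E.~Arnaud, R.~Baptista and O.~Zahm, \emph{Coupled input-output dimension reduction: application to goal-oriented Bayesian experimental design and global sensitivity analysis}, arXiv:2406.13425 (2024).

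\bibitem{cui}
T.~Cui, K.~Koval, R.~Herzog and R.~Scheichl, \emph{Subspace accelerated measure transport methods for fast and scalable sequential experimental design, with application to photoacoustic imaging}, arXiv:2502.20086 (2025).

\bibitem{DCT}
A.~Dembo, T.~M. Cover and J.~A. Thomas, \emph{Information theoretic inequalities}, IEEE Trans. Inform. Theory, 37 (1991), pp.~1501--1518.

\bibitem{DVZ}
M.~Doumbouya, A.~Vidard and O.~Zahm, \emph{Certified Bayesian optimal experimental design: from Expected Information Gain to Signal-to-Noise Ratio}, arXiv:2609.32282 (2026).

\bibitem{EU}
E.~Ekrem and S.~Ulukus, \emph{The secrecy capacity region of the Gaussian MIMO multi-receiver wiretap channel}, IEEE Trans. Inform. Theory, 57 (2011), pp.~2083--2114.

\bibitem{GN}
Y.~Geng and C.~Nair, \emph{The capacity region of the two-receiver Gaussian vector broadcast channel with private and common messages}, IEEE Trans. Inform. Theory, 60 (2014), pp.~2087--2104.

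\bibitem{huan}
X.~Huan, J.~Jagalur and Y.~Marzouk, \emph{Optimal experimental design: formulations and computations}, Acta Numer., 33 (2024), pp.~715--840.

\bibitem{lindley}
D.~V. Lindley, \emph{On a measure of the information provided by an experiment}, Ann. Math. Statist., 27 (1956), pp.~986--1005.

\bibitem{LV}
T.~Liu and P.~Viswanath, \emph{An extremal inequality motivated by multiterminal information-theoretic problems}, IEEE Trans. Inform. Theory, 53 (2007), pp.~1839--1851.

\bibitem{PV}
D.~P. Palomar and S.~Verd\'u, \emph{Gradient of mutual information in linear vector Gaussian channels}, IEEE Trans. Inform. Theory, 52 (2006), pp.~141--154.

\bibitem{XC}
Y.~Xu and G.~Chen, \emph{New proofs of extremal inequalities with applications}, arXiv:2109.00377 (2021).

\end{thebibliography}

\end{document}
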